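# Uniqueness and sharp regularity for the large-portfolio SPDE with CIR volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Kolliopoulos derived an SPDE for the large-portfolio limit of defaultable assets with CIR volatility, and left its uniqueness open. We prove uniqueness for all parameters and correlations, among signed measure-valued solutions. We also prove existence and Sobolev regularity of the density with no restriction on the CIR parameters, in a setting that includes the Heston model. Finally, we identify the critical weight for square integrability at zero volatility. In particular, the density is square integrable for every value of the volatility correlation if and only if the Feller condition holds.

## 1. Introduction

### 1.1 The model

Fix $k,\theta,\xi,T>0$ and $r\in\mathbb R$. Write $\bar\rho=\sqrt{1-\rho^2}$, $\mu=r-h^2/2$ and
$$\beta=2k\theta/\xi^2 .$$
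The distance to default $X$ and the volatility factor $Y$ of a typical asset solve
$$
\begin{aligned}
dX_t&=\mu(Y_t)\,dt+h(Y_t)(\rho_1dW^0_t+\bar\rho_1dW^1_t),\\
dY_t&=k(\theta-Y_t)\,dt+\xi\sqrt{Y_t}\,(\rho_2dB^0_t+\bar\rho_2dB^1_t).
\end{aligned}
$$
The systemic Brownian pair $(W^0,B^0)$ has correlation $\rho_3$. The idiosyncratic pair $(W^1,B^1)$ has correlation $\rho_4$, which is zero in the main model of [1]. The two pairs are independent of each other and of $(\mathcal G,X_0,Y_0)$, where $\mathcal G$ is an initial σ-field.

Let $\mathcal F^0_t$ be the augmented filtration generated by $\mathcal G,W^0,B^0$. Put $\tau=\inf\{t:X_t=0\}$ and $D=(0,\infty)\times[0,\infty)$. We do not stop $X$ at $\tau$. The large-portfolio limit of [1], for a fixed coefficient vector, is
$$\nu^*_t=\mathbb P\big((X_t,Y_t)\in\cdot\,,\ \tau>t\mid\mathcal F^0_t\big).$$
Itô's formula and conditioning, as in [1, Theorem 2.6], show that $\nu=\nu^*$ satisfies
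$$
\nu_t(f)=\nu_0(f)+\int_0^t\nu_s(Af)\,ds+\rho_1\int_0^t\nu_s(hf_x)\,dW^0_s+\xi\rho_2\int_0^t\nu_s(\sqrt y f_y)\,dB^0_s \tag{1}
$$
for $f\in C_c^\infty((0,\infty)\times\mathbb R)$. Here $\varrho=\rho_1\rho_2\rho_3+\bar\rho_1\bar\rho_2\rho_4$ and
$$Af=\tfrac12h^2f_{xx}+\varrho\xi h\sqrt y\,f_{xy}+\tfrac12\xi^2yf_{yy}+\mu f_x+k(\theta-y)f_y .$$

### 1.2 Previous results

The regularity theorems of [1] were stated for $k\theta/\xi^2>3/4$. The erratum [2] replaced them by weaker ones, which to my knowledge are the best available. They assume that $k\theta/\xi^2>x^*\approx3.315$, that $h$ is continuous with values in a compact subset of $(0,\infty)$, that $Y_0$ is bounded away from $0$ and $\infty$, and that $X_0$ has a sufficiently regular density. The conclusions are:

- The limit has a density $u$ with $\mathbb E\int_0^T\!\iint y^\alpha u^2<\infty$ for $\alpha\ge0$.
- If also $\rho_3=0$, then $u$ vanishes at $x=0$ in an $L^2$ sense. Moreover $(x\wedge1)y^\alpha u_x^2$ and $(x\wedge1)y^{\alpha+2}u_y^2$ are integrable for $\alpha\ge0$.

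The Heston case $h(y)=\sqrt y$ is excluded. Uniqueness is posed as an open problem in [1, Section 6]. The sequel [3] records that it is still open, even for $\rho_3=0$. It proves well-posedness for a different model, in which the coefficient $\sqrt y$ is replaced by a smooth function bounded above and away from zero. General uniqueness results for measure-valued equations, such as [4], concern regular coefficients on the whole space.

### 1.3 New results

Throughout, $h\ge0$ is a Borel function with $h^2(y)\le C(1+y)^N$ for some $N\ge1$.

**Definition.** A *solution* is an $\mathcal F^0_t$-progressive family $\nu_t$ of signed Radon measures on $D$ with the following properties. For each $f\in C_c^\infty((0,\infty)\times\mathbb R)$, equation (1) holds for a.e. $(t,\omega)$. For some $m\geq 0$,
$$\mathbb E\Big[\Big(\int_0^T\Big(\int(1+x+y)^{-m}d|\nu_t|\Big)^2dt\Big)^{1/2}\Big]<\infty. \tag{G}$$
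Finally, $\bar\nu=\mathbb E\int_0^T|\nu_t|\,dt$ satisfies the following Dirichlet conditions as $\varepsilon\downarrow0$:
$$\bar\nu((0,\varepsilon)\times I)=o(\varepsilon)\quad\text{for every compact }I\subset(0,\infty), \tag{B1}$$
$$\bar\nu((0,\varepsilon)\times[0,\varepsilon))=o(\varepsilon). \tag{B2}$$

No positivity, density or derivative is assumed.

**Theorem 1 (uniqueness).** *For all $k,\theta,\xi>0$ and $\rho_1,\dots,\rho_4\in[-1,1]$, two solutions with the same initial datum agree for a.e. $(t,\omega)$.*

The cross coefficient called $\rho$ in [1, 2] is our $\xi\varrho$. The range $|\rho_4|\le1$ is exactly the range considered in [1, Section 6].

**Corollary 2.** *For each $\alpha\in[0,1)$ there is at most one $\alpha$-solution in the sense of [2]. If $1/h$ is locally bounded on $(0,\infty)$, there is at most one $0$-solution in the sense of [1, Definition 5.1].*

Those papers work with functions that are $\alpha$-solutions for all $\alpha\ge0$, so this settles their question.

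For existence and regularity we assume:

**(H)** $|\rho_1|,|\rho_2|,|\rho_4|<1$; $1/h$ is locally bounded on $(0,\infty)$; $X_0>0$; and, as in [2], $Y_0$ takes values in a compact subset of $(0,\infty)$.

The critical weight is given by a two-particle exponent. Let $Q,Q'$ be squared Bessel processes of dimension $2\beta$, both started at $w$. They are driven by $\rho_2B^0+\bar\rho_2B^1$ and $\rho_2B^0+\bar\rho_2B^2$, where $B^2$ is a further independent Brownian motion. Set
$$\Pi(w,s,\varepsilon)=\mathbb P(Q_s\le\varepsilon,\ Q'_s\le\varepsilon),\qquad
\lambda=\lambda(\beta,\rho_2)=\liminf_{\varepsilon\downarrow0}\frac{\log\Pi(0,1,\varepsilon)}{\log\varepsilon}.$$

**Theorem 3 (existence and sharp regularity).** *Assume (H). Let $k,\theta,\xi>0$ and $\rho_3\in[-1,1]$ be arbitrary.*

*(a) The limit $\nu^*$ is a solution, hence the unique one. For each $t>0$ it has almost surely a density $u_t$.*

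*(b) For each $t\in(0,T]$, the quantity $\mathbb E\iint y^\alpha u_t^2\,dx\,dy$ is finite if $\alpha>1-\lambda$ and infinite if $\alpha<1-\lambda$.*

*(c) We have $u_t(\cdot,y)\in H^1_0(0,\infty)$ for a.e. $(\omega,t,y)$. For $\alpha>1-\lambda$ and $t_0>0$,*
$$\mathbb E\operatorname*{ess\,sup}_{t_0\le t\le T}\iint y^{\alpha+1}u_t^2+\mathbb E\int_{t_0}^T\!\!\iint\big(y^\alpha u^2+y^{\alpha+1}h^2u_x^2+y^{\alpha+2}u_y^2\big)<\infty .$$
*If $\nu_0^*$ has a density in $L^2(\Omega\times D)$, one may take $t_0=0$.*

**Proposition 4.** *We have $\dfrac{2\beta}{1+\rho_2^2}\le\lambda\le2\beta$, and $\lambda\to\beta$ as $|\rho_2|\to1$.*

Under (H) these results have three explicit consequences.

1. The density $u_t$ lies in $L^2(\Omega\times D)$ whenever $4k\theta>(1+\rho_2^2)\xi^2$.
2. It does so for every $\rho_2\in(-1,1)$ **if and only if** $2k\theta\ge\xi^2$.
3. If $k\theta/\xi^2\ge3/2$ and $h^2(y)\ge c\,(y\wedge1)$, then $u,u_x,u_y$ are square integrable on $\Omega\times[t_0,T]\times D$ with no weights. This covers the Heston function and the whole parameter range of [2], for every $\rho_3$.

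We do not decide the endpoint $\alpha=1-\lambda$, and we have no closed formula for $\lambda$ in general.

**Methods.** Testing against exponentials of the noise is a classical device in filtering [5, Chapter 4]. We combine it with a version of Kato's inequality [6], which we prove up to the degenerate edge $y=0$. This $L^1$ argument avoids the singular potential that obstructs the energy method in [1]. For existence we condition on the volatility path, as in [1], but replace Malliavin calculus by a local Fourier estimate and Nelson's hypercontractivity [7].

## 2. Uniqueness

Let
$$a(p)=\tfrac12h^2p_1^2+\varrho\xi h\sqrt y\,p_1p_2+\tfrac12\xi^2yp_2^2,\qquad b=k(\theta-y)-\tfrac12\xi^2 .$$
The systemic part of $a$ is
$$a^0(p)=\tfrac12\rho_1^2h^2p_1^2+\rho_1\rho_2\rho_3\xi h\sqrt y\,p_1p_2+\tfrac12\rho_2^2\xi^2yp_2^2 .$$
We always have $0\le a^0\le a$. Under (H), for some $c_0>0$,
$$a(p)-a^0(p)\ge c_0(h^2p_1^2+yp_2^2). \tag{2}$$

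For use in Section 5, we prove Theorem 1 on two kinds of state space $S$.

- $S=D$. Test functions are supported in $\mathcal O=(0,\infty)\times\mathbb R$.
- $S=(0,\infty)\times(y_1,y_2)$, with $0<y_1<y_2<\infty$. Test functions are supported in $\mathcal O=S$, and (B1), (B2) are replaced by
$$\bar\nu\big(\{x<n,\ \operatorname{dist}(\cdot,\partial S)<\varepsilon\}\big)=o(\varepsilon)\quad\text{for every }n. \tag{B$'$}$$

### 2.1 Kato's inequality up to the degenerate edge

**Lemma 5.** *Let $c=(c_1h,c_2\sqrt y)$ with real constants $c_1,c_2$. Let $\kappa\ge0$ satisfy $(c\cdot p)^2\le4\kappa a(p)$ for all $p\in\mathbb R^2$ and $y\geq 0$. Let $U$ be a complex Radon measure on $(-\infty,T')\times\mathcal O$, carried by $\{y\ge0\}$, such that*
$$\int(\partial_tf+Af+ic\cdot\nabla f-\kappa f)\,dU=0\qquad\text{for all }f\in C_c^\infty((-\infty,T')\times\mathcal O). \tag{3}$$
*Then every nonnegative $f$ in this class satisfies*
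$$\int(\partial_tf+Af)\,d|U|\ge0. \tag{4}$$

*Proof. Step 1: regularisation.* Let $V=U*\varphi_\eta$, where $\varphi_\eta\ge0$ is a mollifier in $(t,x)$ only. For $t<T'-\eta$ and $x>\eta$, $V(t,x,\cdot)$ is a Radon measure in $y$ that depends smoothly on $(t,x)$. The coefficients depend only on $y$. Hence, for each $(t,x)$, we have as distributions in $y$
$$\partial_yJ=\partial_tV+\kappa V-\partial_xF, \tag{5}$$
where
$$F=\tfrac12h^2V_x-(\mu+ic_1h)V,$$
$$J=\tfrac12\xi^2\partial_y(yV)+\varrho\xi h\sqrt y\,V_x-\big(k(\theta-y)+ic_2\sqrt y\big)V. \tag{6}$$

By (5), $\partial_yJ$ is a measure, so $J$ is a function of locally bounded variation. By (6), so is $yV$. Thus $V$ has a locally bounded density $v$ on $\{y>0\}$. The same argument applies to every $(t,x)$-derivative of $V$, and all bounds are locally uniform in $(t,x)$. Returning to (5) and (6), we find that $v$, $v_x$ and $J$ are locally Lipschitz on $\{y>0\}$.

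Suppose $S=D$. Then (5) and (6) hold across $y=0$. Write $V=\gamma\delta_0+v\,dy$. The function $yv$ has a limit at $0+$, and this limit is zero because $v$ is integrable near $0$. So $\partial_y(yV)$ has no atom at $0$, and the atom of the right side of (6) at $0$ is $-k\theta\gamma$. Since $J$ is a function, $\gamma=0$.

The same holds for the $(t,x)$-derivatives of $V$, so the right side of (5) has no atom at $0$. As $J=0$ on $\{y<0\}$, we conclude that
$$J\to0\quad\text{and}\quad yv\to0\qquad\text{as }y\downarrow0, \tag{7}$$
pointwise and locally boundedly in $(t,x)$.

*Step 2: the inequality for $v$.* On $\{y>0\}$ put $R=(|v|^2+\delta^2)^{1/2}$ and $e=\bar v/R$. Where $v\ne0$, define real vectors $p,q$ by $\bar v\nabla v/|v|=p+iq$. On $\{v=0\}$, where $\nabla v=0$ a.e., set $p=q=0$. Then $\nabla|v|=p$ and
$$\operatorname{Re}(\partial_je\,\partial_lv)=\frac{\delta^2}{R^3}p_jp_l+\frac1Rq_jq_l,\qquad v\nabla e=\frac{|v|}R\Big(\frac{\delta^2}{R^2}p-iq\Big).$$
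Using (5) and $\partial_tR=\operatorname{Re}(e\,\partial_tv)$, we get
$$
\begin{aligned}
\partial_x\operatorname{Re}(eF)+\partial_y\operatorname{Re}(eJ)-\partial_tR
={}&\frac{a(q)-|v|\,c\cdot q+\kappa|v|^2}{R}\\
&+\frac{\delta^2}{R^3}a(p)-\frac{\delta^2|v|}{R^3}(\mu p_1+bp_2).
\end{aligned}
$$
The first two terms on the right are nonnegative. The third tends to zero pointwise and locally boundedly as $\delta\to0$. Hence, in distributions on $\{y>0\}$,
$$\partial_t|v|\le\tfrac12h^2|v|_{xx}-\mu|v|_x+\partial_y\hat J,$$
where
$$\hat J=\lim_{\delta\to0}\operatorname{Re}(eJ)=\tfrac12\xi^2(y|v|)_y+\varrho\xi h\sqrt y\,|v|_x-k(\theta-y)|v|,\qquad|\hat J|\le|J| .$$
For a half-strip this is (4) with $V$ in place of $U$.

For $S=D$, test against $f\chi(y/\varepsilon)$, where $\chi\ge0$ is smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. Integrating the term $\hat Jf_y\chi$ by parts gives
$$\int\chi(y/\varepsilon)(\partial_tf+Af)|v|\ \ge\ -\frac C\varepsilon\int_{\operatorname{supp}f\cap\{\varepsilon<y<2\varepsilon\}}\big(|J|+y|v|\big).$$
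The right side tends to zero by (7). So (4) holds for $V$.

*Step 3: removing the mollifier.* We have $|V|\le|U|*\varphi_\eta$. For $0\le g\in C_c$, lower semicontinuity of the total variation gives
$$\liminf_{\eta\to0}\int g\,d|V|\ge\int g\,d|U|=\lim_{\eta\to0}\int g\,d(|U|*\varphi_\eta).$$
So the positive measures $|U|*\varphi_\eta-|V|$ tend to zero in mass on compact sets. The function $\partial_tf+Af$ is bounded, compactly supported and continuous in $(t,x)$. Its integral against $|U|*\varphi_\eta$ therefore converges to its integral against $|U|$. This proves (4). ∎

### 2.2 The absorbing boundary

**Lemma 6.** *In Lemma 5, suppose also that $U$ is carried by $\{t\ge0\}$ and that $\int(1+x+y)^{-m}d|U|<\infty$. Suppose that the spatial marginal of $|U|$ satisfies (B1) and (B2), or (B′) for a half-strip. Then $U=0$.*

*Proof.* Call a nonnegative $f\in C_c^\infty((-\infty,T')\times\mathbb R^2)$ *good* if it satisfies (4). Call a smooth $\zeta\ge0$ on $\mathbb R$ a *cutoff* if it vanishes near $(-\infty,0]$.

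*Claim.* Let $\ell(x,y)$ be affine and positive on $S$, with $|U|(\operatorname{supp}f\cap\{\ell<\varepsilon\})=o(\varepsilon)$. If $f\zeta(\ell)$ is good for every cutoff $\zeta$, then $f$ is good.

For $0<\varepsilon<\delta/4$, choose a nondecreasing cutoff with
$$\zeta=1\text{ on }[\delta,\infty),\qquad\zeta'\le C/\delta,\qquad\zeta''\le C(\varepsilon\delta)^{-1}1_{(0,\varepsilon)}.$$
In $A(f\zeta(\ell))$, the coefficient of $\zeta''$ is $fa(\nabla\ell)\ge0$. Therefore
$$0\le\int\zeta(\ell)(\partial_tf+Af)\,d|U|+\frac C\delta|U|(\operatorname{supp}f\cap\{\ell<\delta\})+\frac C{\varepsilon\delta}|U|(\operatorname{supp}f\cap\{\ell<\varepsilon\}).$$
Letting $\varepsilon\to0$ and then $\delta\to0$ proves the claim.

For $S=D$, apply the claim with $\ell=x$ to functions of the form $f\zeta(x+y)$. Near $x=0$ their supports stay away from $y=0$, so Lemma 5 and (B1) show that they are good. Then apply the claim with $\ell=x+y$, using (B2). For a half-strip, apply it successively with $\ell=x$, $y-y_1$ and $y_2-y$. In both cases every nonnegative $f\in C_c^\infty((-\infty,T')\times\mathbb R^2)$ is good.

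Let $\Lambda=x+(1+y)^N$. Then $|A\Lambda|\le C\Lambda$ and $a(\nabla\Lambda)\le C\Lambda^2$ on $D$. Take $0\le\Phi\in C_c^\infty(\mathbb R)$ equal to one near $0$. It follows that
$$|A(\Phi(\Lambda/n)\Lambda^{-m})|\le C_1\Lambda^{-m}$$
uniformly in $n$. Use the good functions that equal $\psi(t)\Phi(\Lambda/n)\Lambda^{-m}$ on the closed quadrant, and let $n\to\infty$. We obtain
$$\int(\psi'+C_1\psi)\Lambda^{-m}\,d|U|\ge0\qquad\text{for all }0\le\psi\in C_c^\infty(-\infty,T').$$
Choose $\psi=e^{-(C_1+1)t}\psi_0$ with $\psi_0$ nonincreasing on $[0,T')$. Then $\int\psi\Lambda^{-m}d|U|\le0$, and so $U=0$. ∎

### 2.3 Proof of Theorem 1

Let $\nu$ be the difference of two solutions. It is a solution with zero initial datum. Fix $G\in\mathcal G$ and deterministic real functions $\gamma_1,\gamma_2$ that are constant on the intervals of a partition $0=t_0<\dots<t_n=T$. Put
$$\Xi_t=\int_0^t\gamma_1\,dW^0+\int_0^t\gamma_2\,dB^0,\qquad\kappa=\tfrac12(\gamma_1^2+2\rho_3\gamma_1\gamma_2+\gamma_2^2),$$
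$$c=\big(\rho_1(\gamma_1+\rho_3\gamma_2)h,\ \xi\rho_2(\rho_3\gamma_1+\gamma_2)\sqrt y\big).$$
Cauchy–Schwarz for the covariance matrix of $(W^0,B^0)$ gives $(c\cdot p)^2\le4\kappa a^0(p)\le4\kappa a(p)$.

For $f\in C_c^\infty(\mathcal O)$, let $\phi_t$ be the continuous version of $\nu_t(f)$ given by (1). By (G) and the Burkholder–Davis–Gundy (BDG) inequality, $\mathbb E\sup_t|\phi_t|<\infty$, and the stochastic integrals in Itô's formula for $e^{i\Xi_t}\phi_t$ are martingales. Hence
$$\mathbb E[1_Ge^{i\Xi_t}\phi_t]=\int_0^t\mathbb E\big[1_Ge^{i\Xi_s}\nu_s(Af+ic\cdot\nabla f-\kappa f)\big]\,ds. \tag{8}$$

Let $U=\mathbb E[1_Ge^{i\Xi_t}\nu_t]\,dt$, extended by zero to $t<0$. By (8), $U$ satisfies (3) with piecewise constant $c_1,c_2,\kappa$. This holds first for product test functions and then, by density, for all. Also $|U|\le\mathbb E|\nu_t|\,dt$.

If $U$ vanishes before $t_j$, then it satisfies (3) on $(-\infty,t_{j+1})$ with time-independent coefficients. By Lemma 6 it vanishes before $t_{j+1}$. By induction $U=0$, and (8) gives $\mathbb E[1_Ge^{i\Xi_t}\phi_t]=0$ for every $t$.

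The variable $\phi_t$ is integrable and $\mathcal F^0_t$-measurable, and $G,\gamma_1,\gamma_2$ are arbitrary. Uniqueness of Fourier transforms and a monotone class argument give $\phi_t=0$. Using a countable dense family of test functions, we get $\nu_t=0$ for a.e. $(t,\omega)$. ∎

### 2.4 Proof of Corollary 2

In both definitions, $u$ is $\mathcal F_t^0$-adapted and vanishes for $y<0$. It satisfies (1) for a test class that contains $C_c^\infty((0,\infty)\times\mathbb R)$, and $\mathbb E\int_0^T\!\iint y^\alpha u^2<\infty$. Since $0\le\alpha<1$, Cauchy–Schwarz gives (G) with $m=2$.

The boundary condition of [2] says that
$$g(x):=\Big(\mathbb E\int_0^T\!\!\int y^\alpha u^2\,dy\,dt\Big)^{1/2}\to0\qquad\text{as }x\downarrow0 .$$
Thus $\bar\nu((0,\varepsilon)\times[0,n])\le C_n\int_0^\varepsilon g=o(\varepsilon)$. This gives (B1) and (B2).

In [1], $u_t(\cdot,y)\in H_0^1$ and $\mathbb E\int_0^T\!\iint(h\wedge1)u_x^2<\infty$. The bound $|u(x)|\le\sqrt x\,\|u_x\|_{L^2(dx)}$ gives (B1). Condition (B2) follows from
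$$\bar\nu((0,\varepsilon)^2)\le C\varepsilon\,\|u1_{(0,\varepsilon)^2}\|_{L^2(\Omega\times[0,T]\times D)}=o(\varepsilon).\qquad∎$$

## 3. The volatility component

We use standard facts about squared Bessel processes [9, Chapters IX and XI]. They are strong solutions, are monotone in the starting point, and have the scaling property. For a fixed starting point, $\mathbb P(Q_1\le\varepsilon)\asymp\varepsilon^\beta$ as $\varepsilon\downarrow0$. For $s\le1$, the moment bound $\mathbb E|Q_s-Q_0|^n\le C_n(1+Q_0)^{n/2}$ gives
$$\mathbb E\big|\sqrt{Q_s}-\sqrt{Q_0}\big|^n\le C_n, \tag{9}$$
uniformly in the starting point.

Conditional independence gives $\Pi(w,s,\varepsilon)=\mathbb E[\mathbb P(Q_s\le\varepsilon\mid B^0)^2]$. The function $\Pi$ is nonincreasing in $w$. Scaling, comparison and the Markov property give
$$\Pi(cw,cs,c\varepsilon)=\Pi(w,s,\varepsilon),\qquad\Pi(w,s+s',\varepsilon)\ge\Pi(w,s,w')\,\Pi(w',s',\varepsilon). \tag{10}$$

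### Proof of Proposition 4

Let $F$ be a functional of $\rho_2B^0+\bar\rho_2B^1$. Nelson's inequality [7] states that
$$\|\mathbb E[F\mid B^0]\|_2\le\|F\|_{1+\rho_2^2}.$$
Apply this and Jensen's inequality to $F=1_{\{Q_1\le\varepsilon\}}$, with $Q_0=0$. We get
$$c\,\varepsilon^{2\beta}\le\Pi(0,1,\varepsilon)\le C\varepsilon^{2\beta/(1+\rho_2^2)},$$
which proves both bounds on $\lambda$.

Now fix $\varepsilon\in(0,1)$ and put $s_n=1+\varepsilon+\dots+\varepsilon^{n-1}$. By (10),
$$\Pi(0,1,\varepsilon^n)\ge\Pi(0,s_n,\varepsilon^n)\ge\Pi(1,s_n,\varepsilon^n)\ge\Pi(1,1,\varepsilon)^n .$$
Hence $\lambda\le\log\Pi(1,1,\varepsilon)/\log\varepsilon$.

If $F=\sum F_n$ is the Wiener chaos expansion of $F$, then $\|\mathbb E[F\mid B^0]\|_2^2=\sum\rho_2^{2n}\|F_n\|_2^2$. So, as $|\rho_2|\to1$,
$$\Pi(1,1,\varepsilon)\to\mathbb P(Q_1\le\varepsilon\mid Q_0=1)\ge c\,\varepsilon^\beta .$$
Thus $\limsup_{|\rho_2|\to1}\lambda\le\beta+\log c/\log\varepsilon$. Let $\varepsilon\to0$ and recall that $\lambda\ge\beta$. ∎

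**Lemma 7.** *Let $|\rho_2|<1$ and $\alpha>1-\lambda$. Start $Y$ at $y_0\ge0$. For $0<t\le T$, the conditional law of $Y_t$ given $B^0$ has a density $q_t(y_0,\cdot)$, and*
$$\Theta_t(y_0):=\mathbb E\int_0^\infty y^\alpha q_t(y_0,y)^2\,dy\le Ct^{-1/2}(t+y_0)^{\alpha-1/2}.$$

*Proof.* Let $\varsigma=\xi^2(e^{kt}-1)/(4k)$, which is comparable to $t$. A deterministic time change and scaling give $Y_t=e^{-kt}\varsigma Q_1$ with $Q_0=y_0/\varsigma$. This transformation acts separately and in the same way on $B^0$ and $B^1$, so it preserves the noise structure.

Let $\pi_s$ be the conditional law of $Z_s=\sqrt{Q_s}$ given $B^0$, with $Z_0=z_0$. Almost surely $\pi_1(\{0\})=0$. By a change of variables, it suffices to prove
$$\mathbb E\int_0^\infty z^{2\alpha-1}\pi_1(z)^2\,dz\le C(1+z_0)^{2\alpha-1}. \tag{11}$$

For $z>0$ put $\ell=(z\wedge1)/4$ and
$$I_z=(z-\ell,z+\ell),\qquad I_z'=(z-2\ell,z+2\ell),\qquad M(z)=\sup_{1/2\le s\le1}\mathbb E[\pi_s(I_z')^2].$$
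Choose a smooth $\chi(s,\cdot)$ with values in $[0,1]$ and support in $I'_z$, which vanishes for $s\le1/2$ and equals one on $I_z$ at $s=1$. We may arrange that $|\partial_s\chi|\le C$, $|\chi'|\le C/\ell$ and $|\chi''|\le C/\ell^2$.

Away from zero, $Z$ has unit diffusion coefficient and drift $(2\beta-1)/(2Z)$. For $\vartheta\in\mathbb R$ let $g_s=\int\chi(s,z')e^{i\vartheta z'}\pi_s(dz')$. Itô's formula and conditioning give
$$dg_s=(-\tfrac12\vartheta^2g_s+F_s)\,ds+\rho_2(i\vartheta g_s+G_s)\,dB^0_s,$$
where, for $|\vartheta|\ge1/\ell$,
$$|F_s|\le C|\vartheta|\ell^{-1}\pi_s(I_z'),\qquad|G_s|\le C\ell^{-1}\pi_s(I_z').$$
For such $\vartheta$ and $s\in[1/2,1]$, Young's inequality yields
$$\frac d{ds}\mathbb E|g_s|^2\le-\tfrac12(1-\rho_2^2)\vartheta^2\,\mathbb E|g_s|^2+C\ell^{-2}M(z).$$
Since $g_{1/2}=0$ and $|g_1|\le\pi_1(I_z')$, we obtain for all $\vartheta$
$$\mathbb E|g_1|^2\le CM(z)\min\{1,(\ell\vartheta)^{-2}\}.$$
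By Plancherel's theorem, $\pi_1$ has a density on $I_z$ and
$$\mathbb E\int_{I_z}\pi_1^2\le CM(z)/\ell. \tag{12}$$

By (9), $M(z)\le C_n(1+|z-z_0|)^{-n}$ for every $n$. For $z\le1$, comparison and scaling also give $M(z)\le\Pi(0,1,8z^2)$. A weighted geometric mean of these two bounds shows that, for every $0<\lambda'<\lambda$ and every $n$,
$$M(z)\le Cz^{2\lambda'}(1+z_0)^{-n}\qquad(z\le1).$$

Choose $\lambda'>1-\alpha$. Cover $(0,\infty)$ by the intervals $I_z$ with $z=(4/5)^j$ or $z=1+j/4$, $j\ge0$. By (12), the left side of (11) is at most
$$C(1+z_0)^{-n}\sum_{z=(4/5)^j}z^{2(\alpha-1+\lambda')}+C\sum_{z=1+j/4}z^{2\alpha-1}(1+|z-z_0|)^{-n}.$$
For large $n$ this is at most $C(1+z_0)^{2\alpha-1}$. ∎

## 4. Existence and the upper bound

From now on assume (H). We prove Theorem 3(a) and the finiteness statement in (b). All positive moments of $\sup_{t\le T}Y_t$ are finite.

Let $\mathcal H=\sigma(\mathcal G,Y_0,W^0,B^0,B^1)$, and write $W^1=\rho_4B^1+\bar\rho_4W^\perp$. Given $\mathcal H$, the process $X-X_0$ is independent of $X_0$. It equals a known continuous function plus a Brownian motion run with the clock
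$$\Sigma_t=\bar\rho_1^2\bar\rho_4^2\int_0^th^2(Y_s)\,ds .$$
This clock is strictly increasing, since $Y_s>0$ for a.e. $s$.

Let $\sigma$ be the exit time of $Y$ from a compact neighbourhood, in $(0,\infty)$, of the support of $Y_0$. Then $\Sigma_t\ge c(t\wedge\sigma)$, and BDG gives $\mathbb P(\sigma\le s)\le C_ns^n$ for every $n$. Hence
$$\mathbb E\,\Sigma_t^{-p}\le C_pt^{-p}\qquad(p>0,\ 0<t\le T). \tag{13}$$

**The limit is a solution.** Condition (G) is trivial. Itô's formula for $\varepsilon e^{-X/\varepsilon}$ and dominated convergence give
$$\frac1{2\varepsilon}\mathbb E\int_0^{T\wedge\tau}h^2(Y_t)e^{-X_t/\varepsilon}dt\le\varepsilon+\mathbb E\int_0^{T\wedge\tau}|\mu(Y_t)|e^{-X_t/\varepsilon}dt\longrightarrow0 .$$
This proves (B1). The conditional density of $X_t$ given $\mathcal H$ is at most $\Sigma_t^{-1/2}$. So
$$\frac1\varepsilon\bar\nu^*((0,\varepsilon)\times[0,\varepsilon))\le\int_0^T\mathbb E\big[\Sigma_t^{-1/2}1_{\{Y_t<\varepsilon\}}\big]dt\longrightarrow0,$$
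by (13), dominated convergence and $\mathbb P(Y_t=0)=0$. This proves (B2).

**The density.** For $s>0$ put $K_s=\Sigma_s^{-1/4}$. Let $K_0$ be the $L^2$ norm of the conditional density of $X_0$ given $(\mathcal G,Y_0)$, with $K_0=\infty$ if there is none. By Young's convolution inequality, for $0\le s<t$ the conditional density of $X_t$ given $\mathcal H$ has $L^2$ norm at most $K_s$.

Let $\alpha>1-\lambda$. We claim that, whenever the right side below is finite, $\nu_t^*$ has a density satisfying
$$\mathbb E\iint y^\alpha u_t^2\le\mathbb E\Big[\Big(\mathbb E\big[K_s\Theta_{t-s}(Y_s)^{1/2}\mid\mathcal F^0_s\big]\Big)^2\Big]. \tag{14}$$

Let $f(\omega,x,y)\ge0$ be $\mathcal F^0_t\otimes\mathcal B(D)$-measurable, extended by zero to $x\le0$. Put $\|f\|_*^2=\iint y^{-\alpha}f^2$, and let $\mathcal H_s=\mathcal F_s^0\vee\sigma(Y_0,B^1_{[0,s]})$. Given $\mathcal H_s\vee\mathcal F_t^0$, the variable $Y_t$ has density $q=q_{t-s}(Y_s,\cdot)$, built from the increments of $B^0$ after $s$. Therefore
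$$
\begin{aligned}
\mathbb E\,\nu_t^*(f)&\le\mathbb E\big[K_s\|f(\cdot,Y_t)\|_{L^2(dx)}\big]
\le\mathbb E\Big[K_s\|f\|_*\Big(\int y^\alpha q^2\,dy\Big)^{1/2}\Big]\\
&\le\mathbb E\Big[K_s\,\Theta_{t-s}(Y_s)^{1/2}\,\mathbb E[\|f\|_*^2\mid\mathcal H_s]^{1/2}\Big].
\end{aligned}
$$
Future systemic increments are independent of $\mathcal H_s$, so $\mathbb E[\|f\|_*^2\mid\mathcal H_s]$ is $\mathcal F_s^0$-measurable. Condition on $\mathcal F_s^0$ and apply Cauchy–Schwarz once more. Then (14) follows from the Riesz representation theorem.

Take $s=t/2$ in (14). Lemma 7 and (13) give
$$\sup_{t_0\le t\le T}\mathbb E\iint y^\alpha u_t^2<\infty\qquad\text{for every }t_0>0. \tag{15}$$
This completes (a) and the first half of (b).

Taking instead $s=0$ gives
$$\mathbb E\iint y^\alpha u_t^2\le Ct^{-1/2}\,\mathbb E\big[(\mathbb E[K_0\mid\mathcal G])^2\big]. \tag{16}$$
This bound does not require $Y_0$ to have a density. If $\nu_0^*$ has a density $u_0\in L^2(\Omega\times D)$, then
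$$\mathbb E[K_0\mid\mathcal G]=\int\|u_0(\cdot,y)\|_{L^2}\,dy\le C\|u_0\|_{L^2(D)}.$$
In that case the right side of (16) is integrable on $[0,T]$.

## 5. Sobolev regularity: proof of Theorem 3(c)

We use the following result of Krylov and Rozovskii [8]. Consider a linear stochastic equation in the triple $H^1_0\subset L^2\subset H^{-1}$, with bounded operators satisfying the stochastic coercivity condition and with adapted square-integrable data. It has an adapted solution in $L^2(\Omega\times[0,T];H_0^1)$ with continuous $L^2$-valued paths, and Itô's formula holds for its squared $L^2$ norm.

Let $L=2^j$ with $j\in\mathbb Z$, and let $S=(0,\infty)\times(L/4,8L)$. Put $\chi(t,y)=\eta(t)\chi_0(y/L)$, where both factors are smooth with values in $[0,1]$. The function $\chi_0$ is supported in $(1/2,4)$ and equals one on $[1,2]$. If $t_0>0$, take $\eta=0$ on $[0,t_0/2]$ and $\eta=1$ on $[t_0,T]$. If $t_0=0$, take $\eta=1$.

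By (1), $v=\chi u$ satisfies, for $f\in C_c^\infty(S)$,
$$
\begin{aligned}
d(v,f)={}&\big[(v,Af)+(u\chi_y,\ \varrho\xi h\sqrt y f_x+\xi^2yf_y)+(u(\partial_t\chi+A\chi),f)\big]dt\\
&+\rho_1(v,hf_x)\,dW^0+\xi\rho_2\big[(v,\sqrt yf_y)+(u\sqrt y\,\chi_y,f)\big]dB^0 .
\end{aligned}\tag{17}
$$
Regard the terms containing $u$ as given data. They are square integrable by (15) or (16).

On $S$, both $h$ and $y$ are bounded above and away from zero. The pairing $(v,Af)$ extends to the bounded form on $H_0^1(S)$
$$\mathcal E(v,f)=-\int_S\big(\tfrac12h^2v_xf_x+\varrho\xi h\sqrt y\,v_xf_y+\tfrac12\xi^2yv_yf_y\big)+\int_Sv(\mu f_x+bf_y).$$
No derivative of $h$ appears, and
$$2\mathcal E(v,v)=-2\int_Sa(\nabla v)+k\|v\|^2 .$$
The noise term in (17) is
$$-\rho_1hv_x\,dW^0+\xi\rho_2(-\sqrt y\,v_y+g)\,dB^0,\qquad g=u\sqrt y\,\chi_y-\frac v{2\sqrt y}.$$
The leading part of its quadratic variation is $2\int_Sa^0(\nabla v)\,dt$. So (2) gives coercivity, and (17) has a variational solution $\tilde v$ with the same initial value as $\chi u$.

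The difference $\chi u-\tilde v$ solves (1) on $S$ with zero initial datum, and it satisfies (G). It also satisfies (B′). For $\chi u$ this follows from (B1) and the support of $\chi$. For $\tilde v$, the zero trace and Cauchy–Schwarz give a bound $O(\varepsilon^{3/2})$. The half-strip version of Theorem 1 now shows that $\chi u=\tilde v$. In particular, $u_t(\cdot,y)\in H_0^1$ almost everywhere.

We now apply Itô's formula to $\|v\|^2$, with $v=\chi u$. Uniformly in $L$,
$$|v|\le|u|,\qquad\sqrt y\,|\chi_y|\le CL^{-1/2},\qquad|g|\le CL^{-1/2}|u|,\qquad|\partial_t\chi+A\chi|\le C(1+L^{-1}).$$
Write $\mathcal D(v)=\int_S(h^2v_x^2+yv_y^2)$. By (2) and Young's inequality,
$$d\|v\|^2+c_0\mathcal D(v)\,dt\le C(1+L^{-1})\|u\|_{L^2(S)}^2dt+d\mathcal M,$$
where $\mathcal M$ is a local martingale with $d\langle\mathcal M\rangle\le C\|v\|^2(\mathcal D(v)+\|g\|^2)\,dt$. Taking expectations, and then using BDG for the supremum, we get
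$$\mathbb E\sup_t\|v_t\|^2+\mathbb E\int_0^T\mathcal D(v)\,dt\le C\,\mathbb E\|v_0\|^2+C(1+L^{-1})\,\mathbb E\int_{t_0/2}^T\|u\|^2_{L^2(S)}dt,$$
with $C$ independent of $L$.

Multiply by $L^{\alpha+1}$ and sum over $j$. The initial terms vanish if $t_0>0$. If $t_0=0$, they have a finite sum because $u_0$ has compact support in $y$. The remaining terms sum to at most
$$C\,\mathbb E\int_{t_0/2}^T\!\iint(y^\alpha+y^{\alpha+1})u^2,$$
which is finite by (15) or (16). Since $v=u$ for $t\ge t_0$ and $y\in[L,2L]$, this proves (c). ∎

## 6. Sharpness: the second half of Theorem 3(b)

Fix $t>0$ and $\alpha<1$, and suppose that $\mathbb E\iint y^\alpha u_t^2<\infty$. We must show that $\lambda\ge1-\alpha$. By Cauchy–Schwarz,
$$\mathbb E\big[\nu_t^*([1,6]\times[0,\varepsilon])^2\big]\le C\varepsilon^{1-\alpha}. \tag{18}$$

We use two elementary facts. First, dropping the drift $-kY$ and applying the comparison theorem gives $Y_s\le Q_{\xi^2s/4}$, where $Q$ has the same starting point and the same (rescaled) noise. Second, from any starting point with $y\le1$, BDG gives
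$$\mathbb P\Big(\sup_{s'\le s}|X_{s'}-X_0|>w\Big)\le C_n(\sqrt s/w)^n\qquad(s\le1,\ n\ge1). \tag{19}$$

**Step 1.** *There is $C_0$ such that, for all small $\delta$ and all $t'\in[t/2,t]$,*
$$\mathbb P\big(\tau>t',\ X_{t'}\in[2,5],\ Y_{t'}\le\delta\big)\ge\delta^{C_0}. \tag{20}$$

By comparison, scaling and (19), there are $c,K>0$ with the following property. For $\ell\le1$ and any starting point with $y\le\ell$, the event
$$\Big\{Y_\ell\le\ell/2,\ \ \sup_{s\le\ell}|X_s-X_0|\le K\sqrt\ell\Big\} \tag{21}$$
has probability at least $c$. Choose $\ell_0\le\min(1,t/8)$ so that $K\sum_{j\ge0}(2^{-j}\ell_0)^{1/2}\le1$.

The function
$$s\mapsto\mathbb P(\tau>s,\ X_s\in(3,4),\ Y_s<\ell_0)$$
is lower semicontinuous by Fatou's lemma. It is positive for $s>0$. Indeed $\mathbb P(Y_s<\ell_0)>0$, and given $\mathcal H$ and $X_0$, the process $X$ has full support among continuous paths starting at $X_0$. The function is therefore at least some $c'>0$ on $[t/4,t]$.

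Follow this event by $n=\lceil\log_2(\ell_0/\delta)\rceil$ consecutive events of type (21), with $\ell=\ell_0,\ell_0/2,\dots$, timed to end at $t'$. They last at most $t/4$ in total and move $X$ by at most one. By the Markov property, the probability in (20) is at least $c'c^n$. This proves (20).

**Step 2.** *For small $\delta$ and any $\varepsilon>0$, there is $s\in[1,2]$ such that*
$$\Pi(\delta,s,2\varepsilon)\ge\Pi(0,1,\varepsilon)-Ce^{-c/\delta}. \tag{22}$$

Start $Q,Q'$ at zero and inspect them at the times $j\delta\le1$, $j\geq1$. Given the past up to the previous inspection, both are at least $\delta$ with probability at least $\mathbb P(Q_1\ge1\mid Q_0=0)^2>0$. This follows from comparison, scaling and Jensen's inequality. So, outside an event of probability $Ce^{-c/\delta}$, both are at least $\delta$ at some inspection.

The Markov property at the first such inspection, together with comparison, gives
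$$\Pi(0,2,2\varepsilon)\le Ce^{-c/\delta}+\max_{j\delta\le1}\Pi(\delta,2-j\delta,2\varepsilon).$$
Since $\Pi(0,2,2\varepsilon)=\Pi(0,1,\varepsilon)$, this is (22).

**Step 3.** Fix $\eta>0$, let $\varepsilon$ be small, and put $\delta=\varepsilon^\eta$. Take $s$ from (22) and set $t'=t-4\delta s/\xi^2$.

Consider two copies of $(X,Y)$ that share the systemic noise, have independent idiosyncratic noises, and have initial values that are independent given $\mathcal G$. The left side of (18) is the probability that both are alive and in $[1,6]\times[0,\varepsilon]$ at time $t$.

By (20) and Jensen's inequality, with probability at least $\delta^{4C_0}$ both are alive and in $[2,5]\times[0,\delta^2]$ at time $t'$. Given this, both volatilities are at most $\varepsilon$ at time $t$ with probability at least
$$\Pi(\delta^2,\delta s,\varepsilon)=\Pi(\delta,s,\varepsilon/\delta)\ge\Pi(0,1,\varepsilon)-Ce^{-c/\delta}.$$
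By (19), the conditional probability that either $X$-coordinate moves by more than one during $[t',t]$ is at most $C_n\delta^n$, for every $n$. Therefore (18) gives
$$\delta^{4C_0}\big(\Pi(0,1,\varepsilon)-C_n\delta^n\big)\le C\varepsilon^{1-\alpha}.$$
Taking $n$ large yields $\Pi(0,1,\varepsilon)\le C\varepsilon^{1-\alpha-4C_0\eta}$ for all small $\varepsilon$. Hence $\lambda\ge1-\alpha-4C_0\eta$. Letting $\eta\to0$ completes the proof of Theorem 3. ∎

## References

1. B. Hambly and N. Kolliopoulos, *Stochastic evolution equations for large portfolios of stochastic volatility models*, SIAM J. Financial Math. 8 (2017). arXiv:1701.05640.
2. B. Hambly and N. Kolliopoulos, *Erratum: Stochastic evolution equations for large portfolios of stochastic volatility models*, SIAM J. Financial Math. 10 (2019). arXiv:1905.04397.
3. B. Hambly and N. Kolliopoulos, *Stochastic PDEs for large portfolios with general mean-reverting volatility processes*. arXiv:1906.05898.
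4. M. Coghi and B. Gess, *Stochastic nonlinear Fokker–Planck equations*. arXiv:1904.07894.
5. A. Bain and D. Crisan, *Fundamentals of Stochastic Filtering*, Springer, 2009.
6. T. Kato, *Schrödinger operators with singular potentials*, Israel J. Math. 13 (1972).
7. E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973).
8. N. V. Krylov and B. L. Rozovskii, *Stochastic evolution equations*, J. Soviet Math. 16 (1981).
9. D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
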